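\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ecal}{\mathcal{E}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\stick}{stick}

\title{Counting Stick Knots up to an Exponential Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How much is lost by counting the chambers of polygon space instead of the
knots they carry?  We show that the loss is at most exponential.  For large
\(N\), the number of knot types with stick number at most \(N\) lies between
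\((N/82)^{3N}\) and \((1.11N)^{3N}\).  The same bounds hold for hyperbolic
knots and for links.  This raises the lower bound \(N^{(2/3+o(1))N}\) of
Kolpakov and Rivin and shows that their upper bound is sharp up to the
constant in its base.  We also prove that equilateral polygons with at most
\(N\) edges realize \(N^{2N}e^{O(N)}\) knot types.  Both lower bounds come
from resolving ten multiply covered triangles.
\end{abstract}

\section{Introduction}

Join \(N\) points of \(\R^3\) in cyclic order by segments.  The embedded
polygons obtained in this way represent finitely many knot types, namely the
set \(\Kcal_N\) of knots with stick number at most \(N\).  Let \(\Lcal_N\) be
the corresponding set of link types.  Let \(\Ecal_N\subset\Kcal_N\) consist
of the knots represented by a polygon with at most \(N\) edges, all of length
one.  Types are ambient isotopy classes, unoriented and unordered unless we
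say otherwise.

Calvo described the self-intersecting polygons by cubic walls \cite{Calvo},
and Randell--Simon--Tokle proved an exponential lower bound for
\(|\Kcal_N|\) \cite{RST}.  The closest earlier work is that of
Kolpakov--Rivin \cite{KR}.  They counted the chambers of Calvo's model and
refined a braid construction of Malyutin--Stupakov \cite{MS}, obtaining
\[
 N^{(2/3+o(1))N}\le|\Kcal_N|\le 2(CN)^{3N-12},
 \qquad
 |\Lcal_N|\le N^{(4+o(1))N}
\]
with an unspecified constant \(C\).  Their lower bound counts satellite
knots.  They leave open whether \(\log|\Kcal_N|/(N\log N)\) converges, and
they ask whether the sparsity of the walls can improve the exponent or the
constant in the upper bound.  They also record that the equilateral counting
problem was posed by Millett \cite[Problem 5.2]{Millett}.

This note determines all three counting functions up to a factor
\(e^{O(N)}\).  For all sufficiently large \(N\) we prove the following:
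\begin{itemize}
 \item knots and links satisfy
 \[
   (N/82)^{3N}\le|\Kcal_N|\le|\Lcal_N|\le(1.11N)^{3N},
 \]
 so that \(\log|\Kcal_N|=3N\log N+O(N)\);
 \item equilateral knots satisfy
 \[
   (N/82)^{2N}\le|\Ecal_N|\le(31N)^{2N},
 \]
 so that \(\log|\Ecal_N|=2N\log N+O(N)\); and
 \item both lower bounds hold for hyperbolic knots alone.
\end{itemize}

The main work is in the lower bounds.  Each stick is worth a factor of about
\(N^3\), so an error term \(O(N)\) allows only \(O(N/\log N)\) sticks to be
spent on telling the knots apart.  We spend a bounded number.  Ten chains
each run \(n\) times around a fixed triangle.  Where two triangles cross, a
small perturbation creates an \(n\times n\) matrix of crossing signs, and
these matrices can encode \(90\) arbitrary permutations of \(n\) letters, or
\(60\) if the edges must have unit length.  A fixed collection of Hopf links
makes the signs visible as linking numbers in branched covers.  A bounded
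amount of twisting then merges all components into a hyperbolic knot, which
determines the permutations up to polynomially many choices.

Several of the ideas have precedents.  Lower bounds that match
real-algebraic sign counts were proved by Alon for point configurations
\cite{Alon}, by McDiarmid--M\"uller for disk graphs \cite{MM}, and by
Sauermann for general algebraically defined graphs, including linking graphs
of circles \cite{Sauermann}.  Our perturbation of a degenerate configuration
is in that spirit, but those results count labeled sign data, which a knot
type need not determine.  Auxiliary components that make labels intrinsic
occur in the link construction of \cite{KR}, and braids are encoded by knots
in \cite{MS}.  Twisting along twice-punctured discs is a technique of Adams
\cite{Adams}.  The upper bound uses the critical-point method of
Catanese--Ho\c{s}ten--Khetan--Sturmfels \cite{CHKS}.

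\section{Polygon spaces and their walls}\label{sec:walls}

A \emph{pattern} is a decomposition of \(N\) labeled vertices into cycles of
length at least three.  Given a pattern, each point of \((\R^3)^N\) defines a
union of closed polygons.  A \emph{chamber} is a connected component of the
set where this union is embedded.  By isotopy extension, the link type is
constant on each chamber.

Consider two edges without a common vertex.  Let \(u,u'\) be their edge
vectors, and let \(y,y'\) be points on their supporting lines.  Their
\emph{wall} is the cubic polynomial
\begin{equation}\label{eq:wall}
   f=\det(u,u',y-y'),
\end{equation}
which does not depend on the choice of \(y,y'\).  It vanishes if the edges
meet.  Up to sign it is the determinant of the homogeneous coordinates of the
four endpoints, so it is linear in each endpoint.

Call a configuration of at least four vertices \emph{generic} if no four are
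coplanar.  Generic configurations are embedded and dense.  They are also
dense among unions of open chains with unit edges.  Indeed, one may adjust
the vertices in order, and no open piece of a sphere is covered by finitely
many planes.

\section{A multilinear upper bound}

\begin{theorem}[Chamber bound with an explicit constant]\label{thm:upper}
Every pattern on \(N\ge12\) vertices has at most \(e^{19}(4/3)^NN^{3N}\)
chambers.
\end{theorem}

\begin{proof}
List the walls as \(f_1,\ldots,f_s\), one for each pair of edges without a
common vertex.  Then \(s=N(N-3)/2\), and each vertex occurs in \(2N-6\) walls.
Let \(U\subset(\R^3)^N\) be the set where no wall vanishes.  Configurations
with three collinear vertices have codimension two, so removing them
disconnects no component of \(U\).  What remains is dense and consists of
embedded links.  It therefore suffices to count the components of \(U\).

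Regard each vertex as a point of \(\mathbb P^3\).  Let \(w_i\) be the
homogenizing coordinate of the \(i\)th vertex, and let \(\omega_i\) be a
positive definite quadratic form in its four coordinates.  Then
\[
   \Phi=\prod_{\nu=1}^s f_\nu^2\prod_{i=1}^N w_i^2\,\omega_i^{-(2N-5)}
\]
has degree zero in each vertex, so it is a rational function on
\(X=(\mathbb P^3)^N\).  On the compact real locus it is continuous, positive
on \(U\), and zero elsewhere.  Hence every component of \(U\) contains a
critical point.  The gradient of \(\log\omega_i\) at a given point can be
varied freely by varying \(\omega_i\).  By Sard's theorem we may thus assume
that all critical points in \(U\) are nondegenerate.

Nondegenerate critical points persist when the \(f_\nu,w_i,\omega_i\) are
replaced by nearby generic complex forms of the same multidegrees.  By
Bertini's theorem the divisors \(D_j\) of the new forms are smooth and meet
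transversely, and their sum is ample.  Under these hypotheses the number of
critical points off the divisors, with multiplicity, is the degree of
\(c(\Omega_X^1)\prod_j(1-D_j)^{-1}\)
\cite[Theorem 4 and Corollary 5]{CHKS}.  Let \(h_i\) be the hyperplane class
of the \(i\)th factor, and let \(\delta_\nu\) be the sum of the four classes
belonging to the vertices of \(f_\nu\).  The degree in question is the
coefficient of \(h_1^3\cdots h_N^3\) in
\[
  \prod_i\frac{(1-h_i)^4}{(1-h_i)(1-2h_i)}\prod_\nu\frac1{1-\delta_\nu}.
\]
Since \((1-h)^3/(1-2h)=1-h+h^2+h^3+O(h^4)\), it is at most the same
coefficient in
\[
 \prod_i\frac1{1-h_i}\prod_\nu\frac1{1-\delta_\nu}
 =e^{(2N-5)\sum_i h_i}\,\Psi(h),
 \qquad
 \Psi(h)=\exp\sum_{r\ge2}\frac1r\Bigl(\sum_i h_i^r+\sum_\nu\delta_\nu^r\Bigr).
\]
The series \(\Psi\) has nonnegative coefficients.  For \(0\le a\le3\), the
coefficient of \(h^{3-a}\) in \(e^{(2N-5)h}\) is at most
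\(\frac{(2N)^3}{6}\bigl(\frac3{2N}\bigr)^a\).  The number of components is
therefore at most
\[
   \Bigl(\frac{4N^3}3\Bigr)^N\Psi\Bigl(\frac3{2N},\ldots,\frac3{2N}\Bigr).
\]
At this point \(\delta_\nu=6/N\le1/2\), so
\(\log\Psi\le N(3/(2N))^2+s(6/N)^2<19\).
\end{proof}

\begin{corollary}[Upper bound for links]\label{cor:links}
One has \(|\Kcal_N|\le|\Lcal_N|\le e^{O(\sqrt N)}(4/3)^NN^{3N}\).
\end{corollary}

\begin{proof}
After subdivision a link in \(\Lcal_N\) has exactly \(N\) vertices.  The link
types realized by a pattern depend only on its cycle lengths, and \(N\) has
\(e^{O(\sqrt N)}\) partitions.
\end{proof}

\begin{proposition}[Equilateral upper bound]\label{prop:equilateral-upper}
For \(N\ge4\), one has \(|\Ecal_N|\le N(5^{3/2}eN)^{2N}\).
\end{proposition}

\begin{proof}
Let \(4\le N'\le N\).  Up to translation, the \(N'\)-gons whose first
\(N'-1\) edges have unit length form the variety \((S^2)^{N'-1}\).  Every
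embedded equilateral \(N'\)-gon is close to a generic point of this variety.
Any four consecutive vertices define a wall, so a polygon at which no wall
vanishes is embedded.  It suffices to count the components of this locus.

Consider a real variety of dimension \(m'\) in \(\R^m\) and \(s\) further
polynomials, with all degrees at most three.  By \cite[Theorem 1.1]{BPR},
their sign conditions on the variety have at most
\(\sum_{j\le m'}\binom sj4^j\cdot3\cdot5^{m-1}\) components in total.  Here
\(m\le3N\), \(m'\le2N\) and \(s\le N^2/2\), so the sum is at most
\((eN/4)^{2N}4^{2N}5^{3N}\).  Now sum over \(N'\).
\end{proof}

\section{Ten triangles and their crossing signs}\label{sec:triangles}

From now on fix \(d\in\{2,3\}\).  The value \(d=3\) is used for arbitrary
polygons and the value \(d=2\) for equilateral ones.

Let \(A\subset S^3=\R^3\cup\{\infty\}\) be the \(z\)-axis together with
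\(\infty\), and put \(R(p)=(0,0,1)\times p\).  An edge from \(p\) to \(p'\)
is \emph{positive} if \((p\times p')_z>0\), so that the polar angle increases
along it.  Take five equally spaced planes through the axis, called
\emph{mirrors}.  The reflections in them generate a dihedral group \(G\) of
order ten.

Start with a horizontal equilateral triangle of side one, centered at the
origin, with no vertex on a mirror.  Tilt it slightly about a horizontal line
through the origin that is parallel to none of its sides, and call the result
\(Q\).  Direct each of the triangles \(Q_g=gQ\), \(g\in G\), so that its
edges are positive.  They have the following properties.
\begin{itemize}
 \item[(T1)] No edge is horizontal.
 \item[(T2)] At each vertex \(v\), the vector \(R(v)\) is not parallel to the
 plane of the triangle.
 \item[(T3)] The interior of each edge crosses at least three mirrors.
\end{itemize}
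For (T1) and (T2), note that the tilting line gives the only horizontal
direction in the plane of \(Q\), and that before tilting \(R(v)\) is parallel
to the side opposite \(v\).  For (T3), each edge sweeps out a polar angle
close to \(2\pi/3\), which exceeds \(3\pi/5\).

On each edge of \(Q\), mark \(d\) interior points lying on mirrors, and
transport the marks by \(G\).  If a mark \(x\in Q\) is fixed by the
reflection \(\rho\), then \(gx=g\rho x\) is marked on both \(Q_g\) and
\(Q_{g\rho}\).  Thus the \(30d\) marks fall into \(15d\) pairs, which we call
\emph{junctions}.  We denote a junction by its point and order its two
triangles arbitrarily.  Any two distinct reflections generate \(G\), so the
junctions connect all ten triangles.

The two edges through a junction \(x\) are images of each other in a mirror
with normal \(R(x)\).  Their vectors \(u,u'\) are not orthogonal to \(R(x)\),
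by positivity, and not parallel to it, by (T1).  Hence
\begin{equation}\label{eq:span}
   \Span(u,u')=\Span(u,R(x))=\Span(u',R(x))
\end{equation}
is a plane.

Fix a vertex \(v\) of \(Q\), put \(v_g=gv\), and let \(n\ge2\).  The
\emph{chain} of \(Q_g\) is the open path with \(3n\) edges that starts at
\(v_g\) and makes \(n\) laps around \(Q_g\).  The laps are numbered
\(0,\ldots,n-1\), and all \(3n+1\) vertices may be moved separately.

\begin{lemma}[Independent displacements]\label{lem:independent}
Let \(p_0,\ldots,p_{3n}\) be the vertices of a chain, and put
\(u_j=p_j-p_{j-1}\).  For velocities \(\xi_0,\ldots,\xi_{3n}\in\R^3\), define
\[
   \phi_j(t)=\det\bigl(u_j,\;R(p_{j-1}+tu_j),\;(1-t)\xi_{j-1}+t\xi_j\bigr).
\]
The values of all the \(\phi_j\) at the marked points of their edges can be
prescribed simultaneously and arbitrarily.  If \(d=2\), this can be done with
\((\xi_j-\xi_{j-1})\cdot u_j=0\) for every \(j\).
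\end{lemma}

\begin{proof}
Start with \(\xi_0=0\) and treat the edges in order.  At step \(j\), write
\([y,y']=\det(u_j,y,y')\), \(R_0=R(p_{j-1})\) and \(R_1=R(p_j)\).  Then
\[
 \phi_j(t)=(1-t)^2[R_0,\xi_{j-1}]
   +t(1-t)\bigl([R_0,\xi_j]+[R_1,\xi_{j-1}]\bigr)+t^2[R_1,\xi_j].
\]
By (T1), \([R_0,R_1]=(u_j)_z(p_{j-1}\times p_j)_z\ne0\).  So the last two
coefficients take all pairs of values as \(\xi_j\) ranges over
\(\xi_{j-1}+u_j^\perp\).  This prescribes \(\phi_j\) at any two points of
\((0,1)\), and settles the case \(d=2\).

If \(d=3\), first add a multiple of \(u_{j-1}\) to \(\xi_{j-1}\), where
\(u_0=u_3\).  This changes none of the earlier \(\phi_i\).  By (T2) we have
\([R_0,u_{j-1}]\ne0\), so the first coefficient can be given any value as
well.  Thus \(\phi_j\) can be any polynomial of degree at most two.
\end{proof}

Now perturb the ten chains.  For a junction \(x\) and \(0\le a,b<n\),
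consider the edge of the first chain passing near \(x\) on lap \(a\) and the
edge of the second passing near \(x\) on lap \(b\).  Let \(\sigma^x_{ab}\) be
the sign of their wall.  We call \(\sigma=(\sigma^x_{ab})\) the \emph{sign
array}.

\begin{proposition}[Many sign arrays]\label{prop:arrays}
There are \((n!)^{30d}\) distinct arrays with entries \(\pm1\), each realized
by arbitrarily small perturbations of the chains.  If \(d=2\), the perturbed
chains can be taken to have unit edges.
\end{proposition}

\begin{proof}
Take velocities as in Lemma~\ref{lem:independent}, and move \(p_j\) to
\(p_j+\varepsilon\xi_j\).  If \(d=2\), also rescale each new edge vector to
unit length.  By the orthogonality condition, this changes the vertices by
\(O(\varepsilon^2)\).

At a junction \(x\), let \(\eta_a\) and \(\eta'_b\) be the linearly
interpolated velocities of the two chains on laps \(a\) and \(b\).  By
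\eqref{eq:wall}, the corresponding wall has value
\[
   \varepsilon(s_a-t_b)+O(\varepsilon^2),
   \qquad s_a=\det(u,u',\eta_a),\quad t_b=\det(u,u',\eta'_b).
\]
By \eqref{eq:span}, each \(s_a\) and \(t_b\) is a fixed nonzero multiple of
one of the values in Lemma~\ref{lem:independent}, and each of those values is
used exactly once.  So we may prescribe all the \(s_a\) and \(t_b\), at all
junctions.

Let \((s_a)\) be any ordering of \(2,4,\ldots,2n\), and let \((t_b)\) be any
ordering of \(1,3,\ldots,2n-1\).  For small \(\varepsilon>0\), row \(a\) of
\(\sigma^x\) has \(s_a/2\) positive entries, and column \(b\) has
\((t_b-1)/2\) negative entries.  Hence each of the \(15d\) junctions
independently admits \((n!)^2\) distinct matrices.
\end{proof}

\section{Reading the signs in branched covers}\label{sec:covers}

We next close the chains and add components that detect the signs.  These
additions do not depend on \(n\).

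Put \(\Gamma=\bigcup_gQ_g\).  For each \(g\), choose an embedded closed
polygon \(W_g\) through \(v_g\) with positive edges.  Its two edges at
\(v_g\) are called \emph{stubs}.  Take the stubs of unit length, and so
nearly vertical that some half-plane \(F\) bounded by the axis misses all
twenty of them.  After subdivision, \(F\) also misses the edges of the
\(W_g\) next to the stubs.  By general position, the \(W_g\) are disjoint and
\(W_g\cap\Gamma=\{v_g\}\).

Let \(P_g^0\) be the closed path formed by the chain of \(Q_g\) followed by
\(W_g\).  A \emph{resolution} \((P_g)_{g\in G}\) is an embedded link obtained
by slightly moving the vertices of the chains and stubs.  A chain and its two
stubs form a longer open chain, and nonzero signs are stable.  By the density
statement in Section~\ref{sec:walls}, each array in
Proposition~\ref{prop:arrays} is therefore realized by arbitrarily small
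resolutions.  If \(d=2\), their chains and stubs can be taken to have unit
edges.

Let \(x\) be a junction of \(Q_g\) and \(Q_{g'}\), and put
\(\Theta=Q_g\cup W_g\cup Q_{g'}\cup W_{g'}\).  Near \(x\) this graph consists
of two crossing segments.  Choose \(y_-,y_+\in Q_g\) just before and just
after \(x\), and choose \(y'\in Q_{g'}\) just after \(x\).  Start with a
distant oriented polygonal Hopf link \(H_x\cup H_x'\).  Push fingers of
\(H_x\) through \(\Theta\) at \(y_-\) and \(y_+\), and push a finger of
\(H'_x\) through \(\Theta\) at \(y'\).  The result is still a Hopf link.  We
hook the fingers so that, for each closed path \(\gamma\) in \(\Theta\),
\begin{equation}\label{eq:hopf}
\begin{aligned}
 \lk(\gamma,H_x)&=\text{the signed number of passages through }y_-
     \text{ and }y_+,\\
 \lk(\gamma,H'_x)&=\text{the signed number of passages through }y'.
\end{aligned}
\end{equation}

Do this for every junction, in general position.  The sawtooth construction
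in the proof of Alexander's theorem \cite[Theorem 2.1]{Birman} replaces a
negatively directed edge by positive ones, across thin triangles that miss
all other edges.  Apply it to the Hopf links, counting \(\Gamma\) and the
\(W_g\) among the other edges.  Then all edges are positive, and
\eqref{eq:hopf} still holds.

For a small resolution, let \(B\) be the union of the \(P_g\) and the Hopf
links.  It is a closed braid with axis \(A\), with \(10+30d\) components and
\(30n+O(1)\) edges.  It is nonsplit, because the junctions connect the ten
triangles and
\[
 \lk(P_g,H_x)=2n,\qquad \lk(H_x,H_x')=\pm1,\qquad \lk(H'_x,P_{g'})=n.
\]

\begin{proposition}[Signs from link type]\label{prop:signs}
For fixed \(n\) and sufficiently small resolutions, each ordered oriented
link type of \(B\) arises from at most \((2n^2)^{15d}\) sign arrays.
\end{proposition}

\begin{proof}
Fix a junction \(x\) as above.  The linking numbers with \(H_x\) and \(H_x'\)
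define a regular cover of \(S^3\), branched over \(H_x\cup H'_x\), with deck
group \(\Delta=\Z/2n\times\Z/n\).  Since the branch set is a Hopf link, the
covering space is again \(S^3\).  By \eqref{eq:hopf}, the sheets over
\(\Theta\setminus\{y_-,y_+,y'\}\) can be labeled by \(\Delta\) so that the
label increases by \((1,0)\) at each of \(y_\pm\) and by \((0,1)\) at \(y'\).

Let \(\widetilde P\) be the lift of \(P_g^0\) starting in sheet \(0\).  Let
\(\widetilde P'_\tau\) be the lift of \(P^0_{g'}\) starting in sheet
\(\tau\in\Delta\).  These lifts are closed.  A small resolution moves them to
disjoint lifts of \(P_g\) and \(P_{g'}\), whose linking number we denote by
\(\ell(\tau)\).

Take \(\tau=(2a+1,-b)\).  The first coordinate of the label is \(2a+1\) all
along \(\widetilde P'_\tau\).  Along \(\widetilde P\) it has this value only
between \(y_-\) and \(y_+\) on lap \(a\), and that segment meets
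\(Q_{g'}\cup W_{g'}\) only at \(x\).  The second coordinate is zero all along
\(\widetilde P\), while \(\widetilde P'_\tau\) passes over \(x\) with second
coordinate zero only on lap \(b\).  So the two parametrized curves meet
exactly once, on the two edges that define \(\sigma^x_{ab}\).

Under small motions of the vertices, these two lifts therefore meet exactly
when the wall of those edges vanishes.  Passing through the wall is a single
crossing change between the lifts.  Hence
\[
   \ell(2a+1,-b)=\kappa_{ab}\pm\tfrac12\sigma^x_{ab},
\]
where \(\kappa_{ab}\) and the sign do not depend on the resolution.  In
particular, the function \(\ell\) determines \(\sigma^x\).

An equivalence between two of the ordered oriented links \(B\) lifts to an
orientation-preserving homeomorphism of the cover that commutes with
\(\Delta\).  It takes lifts of each component to lifts of the corresponding
component.  So the two functions \(\ell\) differ by a translation of
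\(\Delta\), which leaves at most \(2n^2\) possibilities for \(\sigma^x\).
Multiply over the junctions.
\end{proof}

\section{From closed braids to hyperbolic knots}\label{sec:knots}

In this section \(B=B_1\cup\cdots\cup B_k\) is any nonsplit closed braid with
axis \(A\) and \(k\ge2\) components.  We regard the half-plane \(F\) as a disc
in \(S^3\) bounded by \(A\).  Choose disjoint arcs \(\alpha_i\subset F\) from
\(A\) to \(B_i\), with interiors missing \(A\cup B\).  Thicken them to
disjoint narrow discs \(D_i\), each meeting \(A\cup B\) transversely in the
two ends of \(\alpha_i\) and nowhere else.  Put
\[
   c_i=\partial D_i,\qquad \Lambda=A\cup B\cup c_1\cup\cdots\cup c_k.
\]

\begin{lemma}[Hyperbolic augmentation]\label{lem:hyperbolic}
The link \(\Lambda\) is hyperbolic.
\end{lemma}

\begin{proof}
Every component other than \(A\) links \(A\), so the exterior is irreducible.
We will show that every incompressible torus in it is peripheral.  The
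exterior is then not Seifert fibered, since it has at least five boundary
tori, and Thurston's hyperbolization theorem \cite{Thurston} applies.

\emph{Step 1.  A sphere meeting \(\Lambda\) transversely in just two points,
both on \(A\cup B\), bounds a ball that meets \(\Lambda\) in one unknotted
arc.}
The two points lie on the same component.  Suppose that it is \(A\).  The link
\(B\cup\bigcup c_i\) is nonsplit, since \(B\) is nonsplit and \(c_i\) links
\(B_i\).  So it lies on one side of the sphere.  The arc on the other side is
unknotted because \(A\) is.

Suppose instead that the component is \(B_i\).  All remaining components lie
on the same side as \(A\).  The ball on the other side lifts to the cyclic
cover of degree \(|\lk(A,B_i)|\) branched over \(A\).  There each lift of
\(B_i\) is a closed one-strand braid, hence an unknot.  So the arc is again
unknotted.

\emph{Step 2.  The manifold \(Z=S^3\setminus(A\cup B\cup\bigcup\alpha_i)\)
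contains no incompressible torus.}
It is irreducible, being the complement of a connected graph.  Suppose that
\(T\subset Z\) is an incompressible torus, and isotope it in \(Z\) to meet
\(F\) in as few circles as possible.  Put \(F^\circ=F\setminus(A\cup B)\).
Cutting \(S^3\setminus(A\cup B)\) along \(F^\circ\) gives
\(F^\circ\times[0,1]\).  This has free fundamental group, so
\(T\cap F\ne\varnothing\).

The arcs \(\alpha_i\) miss \(T\) and run out to \(A\).  They therefore miss
every compact subsurface of \(F^\circ\) bounded by circles of \(T\cap F\).
By minimality, no such circle bounds a disc in \(F^\circ\).  As the fiber
\(F^\circ\) is \(\pi_1\)-injective, the circles are essential in \(T\) and
cut it into incompressible annuli in \(F^\circ\times[0,1]\).  An annulus with
both ends in one face is parallel to an annulus in that face
\cite[Section 3]{Waldhausen}.  It could then be pushed across \(F\) within
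\(Z\), contrary to minimality.

Thus each annulus joins the two faces, and its two ends enclose the same
strands of the braid.  Some circle of \(T\cap F\) encloses a point of some
\(B_i\).  Following the annuli around the axis, we find that every point of
\(B_i\cap F\) is enclosed by a circle of \(T\cap F\).  The circle enclosing
the end of \(\alpha_i\) must meet \(\alpha_i\), a contradiction.

\emph{Step 3.  Every incompressible torus \(T\subset S^3\setminus\Lambda\) is
peripheral.}
Isotope \(T\) to meet \(\bigcup D_i\) in as few circles as possible.  There is
at least one, since \(S^3\setminus(A\cup B\cup\bigcup D_i)\) is homeomorphic
to \(Z\).  By minimality, each circle encloses one or both punctures of its
disc.  It therefore links \(A\) or some \(B_i\), and is essential in \(T\).

Suppose that some circle encloses exactly one puncture, and take an innermost
one.  Compressing \(T\) along the once-punctured disc gives a sphere as in
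Step~1.  We recover \(T\) by tubing this sphere along one of the two arcs of
the component it meets.  Tubing along the unknotted arc in the ball of Step~1
gives a compressible torus.  So the tube follows the other arc, and \(T\)
bounds a regular neighborhood of the component.

Otherwise every circle in \(D_i\) is parallel to \(c_i\).  After pushing the
circles toward the \(c_i\), we have \(T\subset Z\).  By Step~2, \(T\) is
compressible in \(Z\).  It lies in no ball of \(Z\), because it contains a
curve linking \(A\).  Hence it bounds a solid torus \(V\subset Z\).  As \(T\)
is incompressible in \(S^3\setminus\Lambda\), some \(c_j\) lies in \(V\).

In \(H_1(S^3\setminus(A\cup B))\), the class of \(c_j\) is a signed sum of
the meridians of \(A\) and \(B_j\).  These classes are primitive and pairwise
independent.  So \(V\) contains exactly one \(c_j\), and its winding number
is \(\pm1\).  The outermost circle of \(T\cap D_j\) cobounds an annulus in
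\(V\) with \(c_j\), and is therefore a longitude of \(V\).  Thus \(c_j\) is a
core of \(V\), and \(T\) is peripheral.
\end{proof}

For a vector \(q=(q_1,\ldots,q_k)\) of odd integers, let \(K(B,q)\) be
obtained from \(A\cup B\) by inserting \(q_i\) half twists in the two strands
through \(D_i\).  The twists at \(D_i\) join \(B_i\) to the component
containing \(A\), so \(K(B,q)\) is a knot.

We use the following facts about orientable finite-volume hyperbolic
three-manifolds.  A \emph{twisting disc} for a component \(c\) of a link is a
disc bounded by \(c\) that meets the rest of the link transversely in exactly
two points.
\begin{itemize}
 \item[(H1)] In a hyperbolic link complement, a twisting disc is isotopic to
 a totally geodesic thrice-punctured sphere.  Inserting a half twist along it
 gives a hyperbolic link of the same volume \cite{Adams}.
 \item[(H2)] The normalized length of a slope is its length on a cusp torus
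 rescaled to area one.  Fill some cusps along slopes of normalized lengths
 \(L_i\), and put \(L^{-2}=\sum L_i^{-2}\).  If \(L\ge7.823\), the result is
 hyperbolic, and the cores are isotopic to a geodesic link of total length
 less than \(2\pi/(L^2-28.78)\) \cite{HK}, \cite[Corollary 6.13]{FPS}.
 \item[(H3)] A manifold with totally geodesic boundary and Euler
 characteristic \(-j\) has volume at least \(v_8j\), where
 \(v_8=3.66\ldots\) \cite{Miyamoto}.
 \item[(H4)] The hyperbolic metric on a link complement is unique up to
 isotopy.  Its volume is at most a constant times the crossing number, and
 decreases under Dehn filling.  There is a universal \(\delta>0\) such that
 primitive closed geodesics shorter than \(\delta\) have disjoint tubes, each
 of volume at least a universal positive constant.  For these standard facts
 see \cite{Purcell,Waldhausen}.
\end{itemize}

\begin{lemma}[Few twisting discs]\label{lem:discs}
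A component \(c\) of a hyperbolic link of volume at most \(M\) has at most
\(M/v_8\) isotopy classes of twisting discs.
\end{lemma}

\begin{proof}
Take totally geodesic representatives of two different classes.  Their ends
have the longitudinal slope on the cusp of \(c\) and meridional slopes on the
other cusps.  So their ends are disjoint, and their intersection is a union
of simple closed geodesics.  A thrice-punctured sphere contains none, so the
representatives are disjoint.  Cutting along \(j\) of them gives a manifold
with totally geodesic boundary and Euler characteristic \(-j\).  Apply (H3).
\end{proof}

\begin{proposition}[Recovering the braid from the knot]\label{prop:recover}
For each \(k\ge2\) there is an odd integer \(q_0\) with the following
property.  To each \(B\), with discs as above, one can assign
\(q\in\{1,q_0\}^k\) so that \(K(B,q)\) is hyperbolic.  Moreover, among the
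braids for which \(S^3\setminus\Lambda\) has volume at most \(M\), each knot
type arises from \(O_k(M^{2k})\) ordered oriented link types of \(B\).
\end{proposition}

\begin{proof}
Choose an integer \(r\) so large that \(L^2\ge r/k\) implies both
\(L\ge7.823\) and \(2\pi/(L^2-28.78)<\delta\).  Put \(q_0=2r+1\).

Insert one half twist at each \(D_i\), keeping the circles \(c_i\).  The
resulting link is hyperbolic by Lemma~\ref{lem:hyperbolic} and (H1).  Let
\(\mu_i,\lambda_i\) be the meridian and longitude of \(c_i\).  Filling along
\(\mu_i\) erases \(c_i\).  Filling along \(\mu_i\pm r\lambda_i\), with the
appropriate sign, erases it and inserts \(r\) more full twists.  These two
slopes have intersection number \(r\), so one of them has normalized length
at least \(\sqrt r\).  Choose that one for each \(i\).  This defines \(q\).
By (H2), the knot \(K=K(B,q)\) is hyperbolic, and \(\bigcup c_i\) is isotopic
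in its complement to a union of geodesics shorter than \(\delta\).

We now reverse the construction.  By (H4), the complement of \(K\) has
\(O(M)\) such geodesics.  So the knot type leaves \(O_k(M^k)\) possibilities
for the ordered link \(K\cup c_1\cup\cdots\cup c_k\).  There are \(2^k\)
possibilities for \(q\).  Undo the twists one disc at a time.  By (H1), each
intermediate link is hyperbolic with volume at most \(M\), so
Lemma~\ref{lem:discs} leaves \(O(M)\) choices for the next disc.  We arrive
at \(O_k(M^{2k})\) possibilities for \(A\cup B\).  Identifying \(A\), and
ordering and orienting the other components, costs a factor depending only on
\(k\).
\end{proof}

\section{The matching lower bounds}

For equilateral knots we need one more elementary fact.  In an embedded
polygonal graph, a \emph{triangle move} replaces a segment of an edge by the
other two sides of a triangle that meets the graph only in that segment.

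\begin{lemma}[Replacing an edge by unit edges]\label{lem:unit}
Any edge \(I\) of a finite embedded polygonal graph in \(\R^3\) can be
replaced, through finitely many triangle moves, by a path of unit segments
that are not all parallel.  The other edges are not moved.
\end{lemma}

\begin{proof}
First suppose that no other edge is perpendicular to \(I\).  For \(y\in I\),
the plane through \(y\) perpendicular to \(I\) meets the other edges in
finitely many points.  So a generic unit segment issuing from \(y\) in this
plane misses them, except possibly at \(y\).  Translate this segment along a
small neighborhood of \(y\) in \(I\).  It sweeps out a rectangle that meets
the other edges at most in an endpoint of \(I\).

By compactness, \(I\) can be cut into pieces of length less than one, each
the base of such a rectangle.  In each rectangle, erect on the base the
isosceles triangle with two unit sides.  Orthogonal projection to \(I\) shows
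that these triangles meet one another only at endpoints of their bases.  They
give the required moves.

In general, first replace \(I\) by two edges \(I_1,I_2\), using a thin
triangle with generic apex.  Neither is perpendicular to any other edge.
Treat \(I_1\) as above.  Since \(I_1\) and \(I_2\) are not parallel, we can
rotate the new triangles slightly about \(I_1\) so that none of their sides
is perpendicular to \(I_2\).  Then treat \(I_2\).
\end{proof}

\begin{theorem}[Finite lower bounds]\label{thm:lower}
There is an absolute constant \(N_0\) such that, for \(d\in\{2,3\}\) and all
\(n\ge2\), at least
\[
    (n!)^{30d}\,n^{-N_0}
\]
hyperbolic knot types have a representative with at most \(30n+N_0\) edges.
If \(d=2\), the representatives can be taken equilateral.
\end{theorem}

\begin{proof}
Use the closed braids \(B\) of Section~\ref{sec:covers}, so that
\(k=10+30d\).  Each \(W_g\) and each component of a Hopf link crosses \(F\).
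Choose the arcs \(\alpha_i\) to end on these fixed polygons, and to miss
\(\Gamma\) and all the fixed polygons elsewhere.  Choose the discs \(D_i\)
polygonal and narrow.  The same arcs and discs then serve for every \(n\) and
every sufficiently small resolution.  By an isotopy outside a large ball,
turn \(A\) into a closed polygon in \(\R^3\).

The link \(\Lambda\) now has \(30n+O(1)\) edges.  Hence it has \(O(n^2)\)
crossings and volume \(O(n^2)\).  Choose one small resolution for each array
in Proposition~\ref{prop:arrays}.  By Proposition~\ref{prop:signs}, these
give at least \((n!)^{30d}(2n^2)^{-15d}\) ordered oriented link types.
Proposition~\ref{prop:recover} turns them into hyperbolic knots \(K(B,q)\),
with each knot type arising from \(O(n^{4k})\) link types.  The twisting
takes place near the fixed discs, and there are only \(2^k\) vectors \(q\).
So each knot has \(30n+O(1)\) edges.

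It remains to make the knots equilateral when \(d=2\).  For each of the
\(2^k\) vectors \(q\), perform the twisting on the unresolved configuration.
The result is a polygonal graph independent of \(n\).  It consists of
\(\Gamma\), the twenty stubs, and ten arcs that miss \(\Gamma\) and join the
outer ends of the stubs.  Apply Lemma~\ref{lem:unit} in turn to the edges of
these arcs.  They become paths with \(O(1)\) unit edges, and all the
triangles used miss \(\Gamma\).

The sum of a list of unit vectors is a submersion to \(\R^3\) wherever the
vectors are not all parallel.  So each new path can follow a small motion of
its endpoints, keeping unit edges and moving its vertices only slightly.  The
finitely many triangle moves remain legal under such small motions, and they
miss the resolved chains, which stay near \(\Gamma\).  Choose the resolutions
above small enough for this to hold for all \(2^k\) vectors \(q\), and with
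unit edges on the chains and stubs.  Attaching the adjusted paths then gives
an equilateral representative of \(K(B,q)\) with \(30n+O(1)\) edges.
\end{proof}

\begin{corollary}[Growth up to an exponential factor]\label{cor:main}
For all sufficiently large \(N\),
\[
 (N/82)^{3N}\le|\Kcal_N|\le|\Lcal_N|\le(1.11N)^{3N},
 \qquad
 (N/82)^{2N}\le|\Ecal_N|\le(31N)^{2N}.
\]
Both lower bounds hold for hyperbolic knots alone.  In particular,
\[
 \log|\Kcal_N|=3N\log N+O(N),\qquad \log|\Ecal_N|=2N\log N+O(N).
\]
\end{corollary}

\begin{proof}
Take \(n=\lfloor(N-N_0)/30\rfloor\) in Theorem~\ref{thm:lower}.  Since
\(n!\ge(n/e)^n\), we obtain at least \((N/(30e))^{dN}N^{-O(1)}\) knots, and
\(30e<82\).  The upper bounds follow from Corollary~\ref{cor:links} and
Proposition~\ref{prop:equilateral-upper}, because \((4/3)^{1/3}<1.11\) and
\(5^{3/2}e<31\).
\end{proof}

\begin{remark}[Nearly prescribed stick number]\label{rem:shell}
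For large \(N\), at least \((N/82)^{3N}\) knots have stick number \(N-2\),
\(N-1\) or \(N\).  Indeed,
\(\stick(K\#J)\le\stick(K)+\stick(J)-3\) \cite[Theorem 3.1]{ABGW}, so adding
a trefoil summand costs at most three sticks.  To each hyperbolic knot in
\(\Kcal_N\), add as many right-handed trefoils as possible while staying in
\(\Kcal_N\).  The resulting knots have stick number at least \(N-2\), and
they are distinct by uniqueness of prime decomposition.
\end{remark}

\section{Remaining directions}

Corollary~\ref{cor:main} shows that the exponent in the upper bound of
\cite{KR} cannot be lowered, while Theorem~\ref{thm:upper} uses the sparsity
of the walls to make its constant explicit.  We have not determined the best
constant, or even shown that there is a single one.  Our estimates place
every limit point of \(|\Kcal_N|^{1/(3N)}/N\) between \(1/(30e)\) and
\((4/3)^{1/3}\).  Nor have we narrowed the three values in
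Remark~\ref{rem:shell} to one.

\begin{question}[Growth constants]
Do \(|\Kcal_N|^{1/(3N)}/N\) and \(|\Ecal_N|^{1/(2N)}/N\) converge, and if so,
to what values?
\end{question}

\end{document}
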